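\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bv}{\boldsymbol v}\newcommand{\bu}{\boldsymbol u}
\newcommand{\bw}{\boldsymbol w}\newcommand{\bn}{\boldsymbol n}
\newcommand{\bff}{\boldsymbol f}\newcommand{\bj}{\boldsymbol j}
\newcommand{\bxi}{\boldsymbol\xi}\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bR}{\mathbf R}\newcommand{\bN}{\mathbf N}
\newcommand{\bL}{\mathbf L}\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}\newcommand{\bD}{\mathbf D}
\newcommand{\bZ}{\mathbf Z}\newcommand{\bB}{\mathbf B}
\newcommand{\cX}{\mathcal X}\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\diver}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{Theorem}{Theorem}[section]
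\newtheorem{Lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Reynolds stress closures]{Global weak solutions for Reynolds stress closures of turbulence with a frequency equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{second-moment closure, Reynolds stress, stress-$\omega$ model, realizability, weak solution, large data}

\begin{abstract}
Second-moment closures describe a turbulent flow by evolution equations for all components of the Reynolds stress tensor and for one scale-determining quantity. They lie one level above the two-equation models and lack two features on which the analysis of those models rests. The mean flow has no eddy viscosity, and the production of turbulent energy has no sign. The energy balance does not even make the production integrable.

We prove that closures based on the turbulent frequency have global weak solutions in bounded three-dimensional domains for data of any size. All equations hold as equalities, without renormalization and without defect measures. The pressure--strain law may be any continuous function with the natural growth. Realizable laws are solved as they stand. For the others, realizability is imposed as a constraint whose multiplier acts only on the boundary of the admissible set. The assumptions on the coefficients hold for Wilcox's stress-$\omega$ model with its published constants, cross diffusion included.
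\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the existence, for long times and large data, of weak solutions to second-moment (Reynolds stress transport) closures of three-dimensional turbulence. We start from the idea that Bul\'{\i}\v{c}ek and M\'alek \cite{BM} used for Kolmogorov's two-equation model: a production term that cannot be handled directly should be removed by combining the unknowns. Here we remove it twice, by two different combinations.

This section describes the system and the two combinations, lists the hypotheses and states the theorem. It then turns to particular models, to earlier work and to the new points of the analysis. Section~\ref{scheme} sets out the plan of the proof and the lemmas it requires. These are proved in Section~\ref{aux}. Section~\ref{main} contains the uniform estimates and the passage to the limit.

\subsection{Formulation of the problem}

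Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $T>0$ and $Q:=(0,T)\times\Omega$. The unknowns are the mean velocity $\bv$, the mean pressure $p$, the symmetric Reynolds stress tensor $\bR$ and the frequency $\omega$. The turbulent energy, the normalized stress and the turbulent diffusivity are
\[
k:=\tfrac12\tr\bR,\qquad \bN:=\frac{\bR}{k},\qquad \mu:=\frac k\omega .
\]
With $(\nabla\bv)_{ij}=\partial_jv_i$ and $\bD(\bv)$ its symmetric part, the system reads
\begin{align}
\diver\bv&=0,\label{mass}\\
\partial_t\bv+\bv\cdot\nabla\bv-\diver(2\nu\bD(\bv)-\bR)&=-\nabla p+\bff,\label{mom}\\
\partial_t\bR+\bv\cdot\nabla\bR-\diver(\bA_1\nabla\bR)&=k\bS(\bN,\omega,\nabla\bv)-\lambda(\bR-\tfrac23k\bI),\label{Req}\\
\partial_t\omega+\bv\cdot\nabla\omega-\diver(\bA_2\nabla\omega)&=-\alpha\omega\bN:\nabla\bv-\beta(\omega,\nabla\bv)\omega^2+\cX.\label{oeq}
\end{align}
The diffusion operator in \eqref{Req} acts on each component of $\bR$, and
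\begin{gather}
\bS(\bN,\omega,\bL):=-\bL\bN-\bN\bL^T+\bPi(\bN,\omega,\bL)-\tfrac23\beta_*\omega\bI,\label{Sdef}\\
\bA_i:=\nu\bI+\sigma_i\mu\bM(\bN),\qquad
\cX:=\frac{\sigma_3}{\omega}\big(\bM(\bN)\nabla k\cdot\nabla\omega\big)_+ .\label{Adef}
\end{gather}
The trace-free tensor $k\bPi$ models the pressure--strain correlation and any anisotropic part of the dissipation. The term $\cX$ is called cross diffusion.

A covariance matrix is positive semidefinite, a requirement known as \emph{realizability} \cite{Sch,Lum}. We fix $\theta\in[0,\frac23)$, the main case being $\theta=0$. Writing $N_{\min}$ for the smallest eigenvalue of $\bN$, we require
\begin{equation}\label{constr}
N_{\min}\ge\theta,\qquad\lambda\ge0,\qquad\lambda\,(N_{\min}-\theta)=0 .
\end{equation}
The multiplier $\lambda$ is an additional return to isotropy, active only on the boundary of the admissible set. It will vanish identically when the closure preserves realizability by itself. For other closures some correction is needed, since even their spatially homogeneous solutions can leave the admissible set. Correcting a closure by strengthening the return to isotropy is in the spirit of \cite{DuS}. Neither $\bPi$ nor $\lambda$ appears in the trace of \eqref{Req}, which is
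\begin{equation}\label{keq}
\partial_tk+\bv\cdot\nabla k-\diver(\bA_1\nabla k)=-\bR:\nabla\bv-\beta_*k\omega .
\end{equation}

We prescribe initial values $\bv_0,\bR_0,\omega_0$. As in \cite{BM}, the turbulent quantities are given on a relatively open part $\Gamma$ of $\partial\Omega$, which may here be empty:
\begin{equation}\label{bcU}
(\bR,\omega)=(\bR_\Gamma,\omega_\Gamma)\ \text{ on }\Gamma,\qquad
\bn\cdot\bA_1\nabla\bR=0,\quad\bn\cdot\bA_2\nabla\omega=0\ \text{ on }\partial\Omega\setminus\Gamma .
\end{equation}
The velocity satisfies on $\partial\Omega$ either the no-slip condition $\bv=0$ or Navier's condition
\begin{equation}\label{bcv}
\bv\cdot\bn=0,\qquad\kappa\bv_\tau+\big((2\nu\bD(\bv)-\bR)\bn\big)_\tau=0 .
\end{equation}
Here $\bn$ is the outer normal and the subscript $\tau$ marks the tangential part.

\subsection{Difficulties and two eliminations of the production}

In a two-equation model the production $-\bR:\nabla\bv$ is a multiple of $\mu|\bD(\bv)|^2$, and the kinetic energy balance puts it in $L^1(Q)$. For \eqref{mass}--\eqref{oeq} this is lost. The production still cancels in the balance of the total energy $E:=\frac12|\bv|^2+k$ used in \cite{BM}:
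\begin{equation}\label{Eeq}
\partial_tE+\diver\big((E+p)\bv+\bR\bv-2\nu\bD(\bv)\bv-\bA_1\nabla k\big)+2\nu|\bD(\bv)|^2+\beta_*k\omega=\bff\cdot\bv .
\end{equation}
This bounds $\nabla\bv$ in $L^2(Q)$, but it bounds $\bR$ only in $L^\infty(0,T;L^1)$. To give a meaning to \eqref{Req} we want $\bR\in L^2(Q)$. Nonlinear diffusion could supply this if $\mu$ were large where $k$ is large. However, $\omega$ is itself driven by $\nabla\bv$, and the pointwise bounds that it obeys in Kolmogorov's model are not available.

We therefore eliminate the production again, this time between \eqref{oeq} and \eqref{keq}. The quantity
\begin{equation}\label{phi}
\varphi:=\omega k^{-\alpha}
\end{equation}
satisfies
\begin{equation}\label{phieq}
(\partial_t+\bv\cdot\nabla)\ln\varphi=\frac{\diver(\bA_2\nabla\omega)+\cX}{\omega}-\alpha\frac{\diver(\bA_1\nabla k)}{k}-(\beta-\alpha\beta_*)\omega .
\end{equation}
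For suitable $a>1$ the differential terms on the right dissipate $\int_\Omega\varphi^a$, also when $\sigma_1\ne\sigma_2$. Since $\mu=k^{1-\alpha}/\varphi$, the diffusion in \eqref{Req} is then of porous medium type. Heuristically, such a diffusion and bounded mass make $k$ integrable with every exponent below $\frac53+(1-\alpha)-\frac1a$. This number exceeds $2$ precisely when $\alpha+\frac1a<\frac23$.

Two difficulties remain. Negative production can drive $\omega$ towards zero, so the fluxes need not be integrable. Moreover, $\cX$ is quadratic in the gradients and could concentrate along a sequence of approximations.

\subsection{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $(f,g)$ for the integral over $\Omega$ of the scalar product of $f$ and $g$. Spaces of scalars, vectors and tensors carry the same symbols. The space $W^{1,q}_\Gamma$ consists of the functions in $W^{1,q}(\Omega)$ with zero trace on $\Gamma$, and $L^2_{\bn,\diver}$ is the closure in $L^2$ of the smooth compactly supported solenoidal fields. By $V$ we denote the space of solenoidal fields in $W^{1,2}(\Omega)$ with zero trace in the no-slip case, and with zero normal trace in the case \eqref{bcv}. We put
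\[
\mathcal B(\bv,\bw):=2\nu(\bD(\bv),\bD(\bw))+\kappa\int_{\partial\Omega}\bv\cdot\bw\,dS .
\]
The admissible normalized stresses and the admissible states $U=(\bR,\omega)$ form the convex sets
\[
\mathcal K:=\{\bN=\bN^T:\ \tr\bN=2,\ \bN\ge\theta\bI\},\qquad
\cU:=\{(k\bN,\omega):\ k>0,\ \omega>0,\ \bN\in\mathcal K\}.
\]
Note that $|\bN|\le2$ on $\mathcal K$. The letter $\bL$ always denotes a trace-free matrix. The positive constants $c$ and $C$ depend only on the data unless stated otherwise.

\subsection{Assumptions on the data}

Let $\nu,\sigma_1,\sigma_2,\beta_*>0$ and $\alpha,\sigma_3,\kappa\ge0$. The functions $\bPi$, $\bM$ and $\beta$ are continuous for $\bN\in\mathcal K$, $\omega>0$ and all $\bL$, and they satisfy
\begin{gather}
\bPi=\bPi^T,\quad\tr\bPi=0,\quad|\bPi|\le C(\omega+|\bL|),\qquad\bM=\bM^T>0,\label{H1}\\
\alpha\beta_*<\beta_{\min}\le\beta\le\beta_{\max}.\label{H2}
\end{gather}
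We assume that there is $a>1$ with
\begin{equation}\label{H3}
\alpha+\frac1a<\frac23,\qquad
\big((\sigma_1+\sigma_2)\alpha a+\sigma_3\big)^2\le4\sigma_1\sigma_2\,\alpha(\alpha a+1)(a-1),
\end{equation}
the second inequality being strict if $\sigma_3>0$.

The initial state $U_0=(\bR_0,\omega_0):\Omega\to\cU$ is measurable, and for some $\delta_0>0$
\begin{gather}
k_0^{1+\delta_0}+\omega_0^{-\delta_0}+(\omega_0k_0^{-\alpha})^a+|\ln k_0|\in L^1(\Omega),\label{H4}\\
\bv_0\in L^2_{\bn,\diver},\qquad\bff\in L^2(Q),\qquad U_\Gamma=(\bR_\Gamma,\omega_\Gamma)\in C^{0,1}(\overline\Omega;\cU).\label{H5}
\end{gather}
In particular, \eqref{H4} holds if $k_0$ and $\omega_0$ lie between two positive constants.

Finally, let $\Lambda\ge0$ be the least number such that
\begin{equation}\label{inward}
\bxi\cdot\bS\bxi-\tfrac\theta2\tr\bS+\Lambda(\tfrac23-\theta)(\omega+|\bL|)\ge0,\qquad\bS=\bS(\bN,\omega,\bL),
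\end{equation}
for all $\bN\in\mathcal K$, $\omega>0$, $\bL$ and all unit vectors $\bxi$ with $\bN\bxi=\theta\bxi$. It is finite by \eqref{H1}. For $\theta=0$, the equality $\Lambda=0$ means that $\bxi\cdot\bPi\bxi\ge\frac23\beta_*\omega$ whenever $\bN\bxi=0$. This is the usual weak realizability condition \cite{Sch,Pope}, and we then call the closure \emph{realizable}.

\subsection{Main result}

\begin{Theorem}\label{TH}
Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, let $T>0$, and assume \eqref{H1}--\eqref{H5}. Then there exist $r>1$ and $(\bv,\bR,\omega,\lambda)$ such that $(\bR,\omega)\in\cU$ a.e.\ in $Q$ and
\begin{gather}
\bv\in L^\infty(0,T;L^2_{\bn,\diver})\cap L^2(0,T;V),\label{T1}\\
\bR,\ \omega\in L^\infty(0,T;L^r)\cap L^{2r}(Q),\qquad\omega k^{-\alpha}\in L^\infty(0,T;L^a),\label{T2}\\
\ln k,\ \ln\omega,\ \bN\in L^2(0,T;W^{1,2}),\label{T3}\\
\bR-\bR_\Gamma,\ \omega-\omega_\Gamma\in L^1(0,T;W^{1,1}_\Gamma),\qquad\bA_1\nabla\bR,\ \bA_2\nabla\omega,\ \cX\in L^1(Q),\label{T4}\\
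0\le\lambda\le\Lambda(\omega+|\nabla\bv|)\ \text{ a.e.\ in }Q,\qquad\lambda=0\ \text{ a.e.\ in }\{N_{\min}>\theta\}.\label{T5}
\end{gather}
They solve \eqref{mass}--\eqref{oeq} with the initial and boundary conditions in the following sense. For all $\bw\in C^1([0,T];V\cap L^\infty)$ with $\bw(T)=0$,
\begin{equation}\label{W1}
\int_0^T-(\bv,\partial_t\bw)+(\bv\cdot\nabla\bv,\bw)+\mathcal B(\bv,\bw)-(\bR,\nabla\bw)-(\bff,\bw)\,dt=(\bv_0,\bw(0)).
\end{equation}
For all Lipschitz functions $\bZ$ and $z$ on $\overline Q$ that vanish on $(0,T)\times\Gamma$ and near $t=T$,
\begin{align}
&\int_0^T-(\bR,\partial_t\bZ+\bv\cdot\nabla\bZ)+(\bA_1\nabla\bR,\nabla\bZ)\,dt\notag\\
&\qquad=(\bR_0,\bZ(0))+\int_0^T\big(k\bS(\bN,\omega,\nabla\bv)-\lambda(\bR-\tfrac23k\bI),\bZ\big)\,dt,\label{W2}\\
&\int_0^T-(\omega,\partial_tz+\bv\cdot\nabla z)+(\bA_2\nabla\omega,\nabla z)\,dt\notag\\
&\qquad=(\omega_0,z(0))+\int_0^T\big(-\alpha\omega\bN:\nabla\bv-\beta(\omega,\nabla\bv)\omega^2+\cX,z\big)\,dt .\label{W3}
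\end{align}
Moreover, for almost all $t\in(0,T)$,
\begin{equation}\label{W4}
\tfrac12\|\bv(t)\|_2^2+\int_0^t\mathcal B(\bv,\bv)\le\tfrac12\|\bv_0\|_2^2+\int_0^t(\bR,\nabla\bv)+(\bff,\bv),
\end{equation}
and if $\Gamma=\emptyset$, then also
\begin{equation}\label{W5}
\int_\Omega E(t)+\int_0^t\mathcal B(\bv,\bv)+\beta_*(k,\omega)\le\int_\Omega\big(\tfrac12|\bv_0|^2+k_0\big)+\int_0^t(\bff,\bv).
\end{equation}
If the closure is realizable, then $\lambda\equiv0$.
\end{Theorem}

\subsection{Particular models}

Assumption \eqref{H1} admits the pressure--strain laws of Rotta \cite{Rot}, of Launder, Reece and Rodi \cite{LRR}, and of Speziale, Sarkar and Gatski \cite{SSG}, with arbitrary constants and with the dissipation rate $\varepsilon=\beta_*k\omega$. Each of them is linear in $(\omega,\bL)$ with coefficients continuous in $\bN$. Rotta's law $\bPi=-c_1\beta_*\omega(\bN-\frac23\bI)$ is realizable for $c_1\ge1$. It remains so if one adds any term whose $\bxi\bxi$-component vanishes when $\bN\bxi=0$.

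If $\sigma_1=\sigma_2$ and $\sigma_3=0$, then \eqref{H3} holds for every $\alpha<\frac23$ and all large $a$. If $\alpha=\sigma_3=0$, so that \eqref{oeq} has no source as in Kolmogorov's model, it holds for all $\sigma_1,\sigma_2$.

Wilcox's stress-$\omega$ model \cite{Wil} uses the law of \cite{LRR}, $\bM=\bI$ and
\[
\alpha=\tfrac{13}{25},\quad\beta_*=\tfrac9{100},\quad\sigma_1=\tfrac35,\quad\sigma_2=\tfrac12,\quad\sigma_3=\tfrac18,\quad\beta=0.0708\,f_\beta(\omega,\nabla\bv),
\]
where $f_\beta$ is continuous with values in $[0.85,1]$. Then \eqref{H2} reads $0.0468<0.06018$. With $a=10$ we have $\alpha+\frac1a=0.62$, and the second condition in \eqref{H3} reads $34.164025<34.8192$. Theorem~\ref{TH} therefore applies with $\theta=0$. The law of \cite{LRR} is not realizable, so $\lambda$ may be nonzero, but only where $\det\bR=0$.

The diffusion model of Daly and Harlow \cite{DH} corresponds to $\bM=\bN$. It is covered for every $\theta>0$.

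\subsection{History and motivation}

Transport equations for the Reynolds stresses were proposed by Chou \cite{Chou} and Rotta \cite{Rot} within ten years of Kolmogorov's note \cite{Kol}. They became a computational tool through \cite{DH,LRR}. Their appeal is that the production $-\nabla\bv\bR-\bR\nabla\bv^T$ is exact, so that rotation, curvature and anisotropy enter without an eddy viscosity hypothesis; see \cite{Pope,Wil}.

The existence theory has concentrated on eddy viscosity models. One-equation models are treated in \cite{BLM,CL}. For Kolmogorov's model, global weak solutions were constructed by Bul\'{\i}\v{c}ek and M\'alek \cite{BM} and, in the periodic case with a defect measure, by Mielke and Naumann \cite{MN}. Regular solutions for short times or small data are studied in \cite{KK1,KK2,CFS}. For second-moment closures there are studies of realizability \cite{Sch,Lum,DuS} and of the Riemann problem for the convective part \cite{BCHU}. We know of no earlier global existence theorem for large data for such a closure with a transported scale.

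The nearest mathematical relatives of \eqref{mom}--\eqref{Req} are viscoelastic fluids with stress diffusion. For the three-dimensional diffusive Oldroyd-B system, the missing $L^2$ bound on the stress is identified in \cite{DS} as the main obstacle to weak solutions. In \cite{BBM} such a bound is obtained by adding a quadratic term to the free energy, and hence to the stress in the momentum equation. In our problem the momentum equation is exact and cannot be changed. The bound comes from the frequency equation.

\subsection{Highlights}

From \cite{BM} we take the removal of the production by a change of unknown, which goes back to \cite{FM,BFM}, and the use of $\ln k$ to control gradients where $k$ is small. Products of powers of the two turbulent scalars were used by Lewandowski and Mohammadi \cite{LM} for a modified $k$--$\varepsilon$ model. Integrals of such products serve as Lyapunov functionals for activator--inhibitor systems with unequal diffusivities \cite{MT}. The invariance of $\cU$ is an instance of Weinberger's principle \cite{Wei}. The treatment of $\cX$ adapts the strong convergence of truncations \cite{BlM} and a cut-off of the unbounded diffusivity as in \cite{GLLMT}.

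The main new step is a closed estimate that couples $\varphi^a$ with a weight $k^\gamma\mu^m$, where $\gamma-1$ and $m$ are small and positive. The first quantity bounds the diffusivity from below in an integral sense, and the second bounds it from above. Together they make $\bR$ more than square integrable and the fluxes equi-integrable. The total energy then only starts the estimates, and \eqref{keq} is recovered as an equality.

The theorem does not cover closures based on the $\varepsilon$-equation, the Daly--Harlow diffusion with $\theta=0$, or the wall condition $\bR=0$. It needs $\nu>0$ and makes no claim about uniqueness.

\section{Scheme of the proof of Theorem \ref{TH}}\label{scheme}

We first state two pointwise lemmas that contain the algebraic structure of the system. We then introduce an approximation that keeps both cancellations, \eqref{Eeq} and \eqref{phieq}, and whose solutions stay in compact subsets of $\cU$.

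\subsection{Auxiliary results and inequalities}

By \eqref{H3} we can fix $\gamma\in(1,2)$ with $\gamma<1+\delta_0$ and $\frac{1-\alpha}\gamma>\frac13+\frac1a$. We then fix $m>0$ so small that
\begin{equation}\label{mchoice}
\begin{gathered}
\varrho:=\Big(\frac\gamma{1-\alpha}+m\Big)^{-1}>\frac13+\frac1a,\qquad m\beta_{\max}\le\frac{\beta_*}2,\qquad\frac{\gamma+m}{1+\delta_0}+\frac m{\delta_0}\le1,\\
(\sigma_1+\sigma_2)^2m(\gamma+m)<4\sigma_1\sigma_2(\gamma+m-1)(m+1).
\end{gathered}
\end{equation}
We define the weights
\[
F:=k^\gamma\mu^m,\qquad G:=\mu F,\qquad\Theta:=1+F+\varphi^a,
\]
and the exponents
\[
s:=\max\Big\{\frac1\gamma,\frac1{a(1-\alpha)}\Big\}<1,\qquad\bar s:=\frac{2s}{1+s}\in(s,1),\qquad q:=\frac53+\varrho-\frac1a>2 .
\]

\begin{Lem}\label{weights}
For all $k,\omega>0$ and $\ell\ge1$,
\begin{gather}
k+\omega\le2\Theta^s\min\{1,\mu^{-m/\gamma}\},\qquad\omega(k+\omega)\le C(\omega\Theta)^{\bar s},\label{w1}\\
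k\le1+F+\omega,\qquad\omega\le1+k+\varphi^a,\qquad F^q\le G\,\Theta^{2/3},\label{w2}\\
\frac{(1+\mu)(k^2+\omega^2)}{1+F}\le4\ell^{-m}G+4\ell^3\omega^2 .\label{w3}
\end{gather}
Moreover,
\begin{equation}\label{eps}
\epsilon(K):=\sup\Big\{\frac{k+\omega}\Theta:\ k+\omega+\mu\ge K\Big\}\to0\qquad\text{as }K\to\infty .
\end{equation}
\end{Lem}

The second lemma concerns a state $U\in\cU$, a value of its gradient, a matrix $\bL$, and numbers $0\le\lambda\le\Lambda(\omega+|\bL|)$ and $0\le\cX'\le\cX$. We write
\begin{equation}\label{JS}
\begin{gathered}
\cJ:=(\bA_1\nabla\bR,\bA_2\nabla\omega),\qquad W:=|\nabla\ln k|^2+|\nabla\ln\omega|^2,\\
\cS:=\big(k\bS(\bN,\omega,\bL)-\lambda(\bR-\tfrac23k\bI),\ -\alpha\omega\bN:\bL-\beta(\omega,\bL)\omega^2\big).
\end{gathered}
\end{equation}
Thus $|\cS|\le C(k+\omega)(\omega+|\bL|)$. The rate at which a smooth function $H(U)$ is produced is
\[
\mathcal P(H):=DH(U)\cdot\cS+\partial_\omega H(U)\,\cX'-\cJ:\nabla DH(U).
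\]

\begin{Lem}\label{entropy}
There is $\delta>0$ such that, with $H_0:=-\ln(k\omega)+F+\delta(1+F)|\bN|^2$,
\begin{align}
\mathcal P(\varphi^a)&\le-c\,\omega\varphi^a-c\,\sigma_3(1+\mu)\varphi^aW,\label{P1}\\
\mathcal P(-\ln(k\omega))&\le C(\omega+|\bL|),\label{P2}\\
\mathcal P(H_0)&\le-c\,\omega F-c(1+\mu)(1+F)(W+|\nabla\bN|^2)+C(1+F)|\bL|+C\omega .\label{P3}
\end{align}
\end{Lem}

We shall use the following standard facts.
\begin{itemize}
\item Korn's inequality: $\|\nabla\bv\|_2\le C(\|\bv\|_2+\|\bD(\bv)\|_2)$.
\item The Aubin--Lions lemma \cite[Corollary 4]{Sim}. Let $X\subset B\subset Y$ be Banach spaces, the first embedding being compact, and let $1\le p<\infty$. A sequence bounded in $L^p(0,T;X)$ with time derivatives bounded in $L^1(0,T;Y)$ is precompact in $L^p(0,T;B)$.
\item The chain rule, obtained by mollification in time. Suppose that $U-U_\Gamma\in L^2(0,T;W^{1,2}_\Gamma)$ and $\partial_tU\in L^2(0,T;(W^{1,2}_\Gamma)^*)$. If $D_U\Psi(x,U)$ is Lipschitz and vanishes at $(x,U_\Gamma(x))$ for $x\in\Gamma$, then $\frac d{dt}\int_\Omega\Psi(x,U)=\langle\partial_tU,D_U\Psi(x,U)\rangle$. Here $U$ may have any finite number of components.
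\end{itemize}

\subsection{$n$-approximation}

Choose an orthonormal basis of $L^2_{\bn,\diver}$ consisting of smooth compactly supported solenoidal fields. Let $P_n$ be the orthogonal projection onto the span of its first $n$ elements. With an even mollifier $\rho_n$ supported in the ball of radius $1/n$, put
\[
\bL_n\bv:=\mathbf 1_{\{\operatorname{dist}(x,\partial\Omega)>2/n\}}\ \rho_n*\nabla\bv .
\]
For $\bv\in V$ this matrix is trace-free and $\|\bL_n\bv\|_2\le\|\nabla\bv\|_2$. Also,
\[
\|\bL_n\bv\|_\infty+\|P_n\bv\|_\infty\le C(n)\|\bv\|_2 .
\]
Given $(\bv,U)$, we set $\bu:=P_n\bv$, $\bL:=\bL_n\bv$ and
\begin{equation}\label{lamn}
\lambda_n:=\Lambda(\omega+|\bL|)\big(1-n(N_{\min}-\theta)\big)_+,\qquad\cX_n:=\min\{\cX,\ n|\nabla\omega|,\ n\}.
\end{equation}
Let $\cS_n$ be given by \eqref{JS} with this $\bL$ and with $\lambda=\lambda_n$. We consider only $n$ so large that $k_\Gamma$ and $\omega_\Gamma$ take values in $[1/n,n]$. We put $U_0^n:=U_0$ where $k_0,\omega_0\in[1/n,n]$, and $U_0^n:=U_\Gamma$ elsewhere.

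\begin{Lem}\label{approx}
For each such $n$ there exist $\bv$ and $U$, the latter with values in a compact subset of $\cU$, such that
\[
\bv\in L^2(0,T;V)\cap W^{1,2}(0,T;V^*),\qquad U-U_\Gamma\in L^2(0,T;W^{1,2}_\Gamma)\cap W^{1,2}(0,T;(W^{1,2}_\Gamma)^*),
\]
$\bv(0)=\bv_0$, $U(0)=U_0^n$, and for almost all $t$
\begin{align}
\langle\partial_t\bv,\bw\rangle+(\bu\cdot\nabla\bv,\bw)+\mathcal B(\bv,\bw)&=(\bR,\bL_n\bw)+(\bff,\bw)&&\text{for all }\bw\in V,\label{A1}\\
\langle\partial_tU,Z\rangle+(\bu\cdot\nabla U,Z)+(\cJ,\nabla Z)&=(\cS_n+(0,\cX_n),Z)&&\text{for all }Z\in W^{1,2}_\Gamma .\label{A2}
\end{align}
With a constant $C_E$ independent of $n$,
\begin{equation}\label{energy}
\sup_{t}\big(\|\bv(t)\|_2+\|k(t)\|_1\big)+\|\nabla\bv\|_{L^2(Q)}\le C_E .
\end{equation}
\end{Lem}

\section{Proofs of the auxiliary results}\label{aux}

\subsection{Proof of Lemma \ref{weights}}

If $\mu\ge1$, then $\omega\le k=F^{1/\gamma}\mu^{-m/\gamma}$. If $\mu\le1$, then $k\le\omega=\varphi k^\alpha\le\varphi\omega^\alpha$, so $k\le\omega\le\varphi^{1/(1-\alpha)}$. This gives the first inequality in \eqref{w1} and the first two in \eqref{w2}. It also gives \eqref{eps}, because $k+\omega+\mu\to\infty$ forces $\Theta+\mu\to\infty$. Since $s(2-\bar s)=\bar s$,
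\[
\omega(k+\omega)\le\omega^{\bar s}(2\Theta^s)^{2-\bar s}\le C(\omega\Theta)^{\bar s}.
\]

From $k^{1-\alpha}=\mu\varphi$ we get $F^\varrho=\mu\varphi^{\varrho\gamma/(1-\alpha)}\le\mu\Theta^{1/a}$, as $\varrho\gamma<1-\alpha$. Hence
\[
F^q=F\,F^\varrho F^{\frac23-\frac1a}\le G\,\Theta^{2/3}.
\]

For $\mu\le\ell$, \eqref{w3} follows from $k=\mu\omega$. Let $\mu\ge\ell$. Then $\omega\le k$ and $F\ge k^\gamma$. Considering $k\le1$ and $k\ge1$ separately, and using $1<\gamma<2$, we find $k^2/(1+F)\le k^\gamma=F\mu^{-m}$. This proves \eqref{w3}.\qed

\subsection{Proof of Lemma \ref{entropy}}

\subsubsection{Terms without gradients}
Let a dot denote the derivative in the direction $\cS$. Then
\[
\dot k/k=-\bN:\bL-\beta_*\omega,\qquad\dot\omega/\omega=-\alpha\bN:\bL-\beta\omega,\qquad|\dot\bN|\le C(\omega+|\bL|).
\]
The production cancels in $\varphi$, and \eqref{H2} gives
\[
(\varphi^a)^{\displaystyle\cdot}=-a(\beta-\alpha\beta_*)\omega\varphi^a\le-c\,\omega\varphi^a .
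\]
Since $F=k^{\gamma+m}\omega^{-m}$, \eqref{mchoice} gives $\dot F\le CF|\bL|-\frac12\beta_*\omega F$. The derivatives of $-\ln(k\omega)$ and of $(1+F)|\bN|^2$ are bounded by $C(\omega+|\bL|)$ and $C(1+F)(\omega+|\bL|)$, respectively. For small $\delta$ we obtain
\[
\dot H_0\le-c\,\omega F+C(1+F)|\bL|+C\omega .
\]

\subsubsection{Terms with gradients}
At the point under consideration, choose an orthonormal basis in which $\bM(\bN)$ is diagonal. Its eigenvalues $M_i$ lie between two positive constants, since $\mathcal K$ is compact. Then
\[
\cJ:\nabla DH(U)=\sum_{i=1}^3\Big(\nu\,Q_H^{1,1}(\partial_iU)+\mu M_i\,Q_H^{\sigma_1,\sigma_2}(\partial_iU)\Big),
\]
where $Q_H^{d_1,d_2}(\bR',\omega'):=D^2H(U)[(d_1\bR',d_2\omega'),(\bR',\omega')]$. Put
\[
X:=\frac{\tr\bR'}{2k},\qquad Y:=\frac{\omega'}\omega,\qquad\bN':=\frac{\bR'}k-X\bN .
\]
For $(\bR',\omega')=\partial_iU$ these are $\partial_i\ln k$, $\partial_i\ln\omega$ and $\partial_i\bN$. Direct differentiation gives
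\begin{align*}
Q_{-\ln(k\omega)}&=d_1X^2+d_2Y^2,\\
Q_{\varphi^a}&=a\varphi^a\big(d_1\alpha(\alpha a+1)X^2-(d_1+d_2)\alpha aXY+d_2(a-1)Y^2\big),\\
Q_F&=F\big(d_1(\gamma+m)(\gamma+m-1)X^2-(d_1+d_2)(\gamma+m)mXY+d_2m(m+1)Y^2\big).
\end{align*}

For $H=\varphi^a$ the cross diffusion satisfies
\[
\partial_\omega\varphi^a\,\cX'\le a\varphi^a\sigma_3\sum_i\mu M_i\,|\partial_i\ln k|\,|\partial_i\ln\omega| .
\]
By \eqref{H3}, $Q^{\sigma_1,\sigma_2}_{\varphi^a}-a\varphi^a\sigma_3|XY|$ is nonnegative. The form $Q^{1,1}_{\varphi^a}$ is nonnegative because $\alpha+\frac1a<1$. If $\sigma_3>0$, then $\alpha>0$ and both discriminant inequalities are strict, so both expressions are at least $c\varphi^a(X^2+Y^2)$. This proves \eqref{P1}.

The functions $-\ln(k\omega)$ and $H_0$ decrease in $\omega$, so for them the term with $\cX'$ is nonpositive. This proves \eqref{P2}. Next, $Q_F\ge cF(X^2+Y^2)$ for both pairs $(d_1,d_2)$, by $\gamma>1$ and \eqref{mchoice}. Along the line $\bR+t\bR'$, the first two derivatives of $\bN$ at $t=0$ are $\bN'$ and $-2X\bN'$. The product rule and Young's inequality therefore give
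\begin{align*}
Q_{(1+F)|\bN|^2}&\ge(1+F)\big(2d_1|\bN'|^2-C|\bN'|(|X|+|Y|)-C(X^2+Y^2)\big)\\
&\ge(1+F)\big(d_1|\bN'|^2-C(X^2+Y^2)\big).
\end{align*}
For small $\delta$ it follows that $Q_{H_0}\ge c(1+F)(X^2+Y^2+|\bN'|^2)$, which proves \eqref{P3}.\qed

\subsection{Proof of Lemma \ref{approx}}

\subsubsection{The energy estimate}
Suppose that $(\bv,U)$ has the stated regularity and solves \eqref{A1}--\eqref{A2} on some interval $(0,t_0)$. Let $\Psi$ be smooth and convex, with $\Psi=0$ on $[0,\max k_\Gamma]$ and $\Psi'=1$ on $[1+\max k_\Gamma,\infty)$. We take $\bw=\bv$ in \eqref{A1} and $Z=(\frac12\Psi'(k)\bI,0)$ in \eqref{A2}. The convective terms vanish, and the diffusion and dissipation of $k$ have the favourable sign. Hence
\begin{align*}
\frac d{dt}\int_\Omega\Big(\frac{|\bv|^2}2+\Psi(k)\Big)+\mathcal B(\bv,\bv)&\le\big((1-\Psi'(k))\bR,\bL\big)+(\bff,\bv)\\
&\le C\|\nabla\bv\|_2+\|\bff\|_2\|\bv\|_2 .
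\end{align*}
The inequalities of Korn and Gronwall give \eqref{energy} on $(0,t_0)$, with $C_E\ge\|\bv_0\|_2$ independent of $n$ and $t_0$.

\subsubsection{A truncated problem}
Put $\bv^\flat(t):=\bv(t)\min\{1,(C_E+1)/\|\bv(t)\|_2\}$. Then $|\bL_n\bv^\flat|\le\ell_n$ for a constant $\ell_n$. Set
\begin{gather*}
b_1:=2\alpha\ell_n,\quad\overline\omega:=ne^{b_1T},\qquad b_2:=b_1+\beta_{\max}\overline\omega,\quad\underline\omega:=n^{-1}e^{-b_2T},\\
b_3:=2\ell_n+\beta_*\overline\omega,\quad\overline k:=ne^{b_3T},\quad\underline k:=1/\overline k .
\end{gather*}
For any symmetric $\bR$ and any real $\omega$, let $U^\flat$ be the point nearest to $U$ in the compact convex set
\[
\cU_n:=\{U\in\cU:\ \underline k\le k\le\overline k,\ \underline\omega\le\omega\le\overline\omega\}.
\]
Let $\bR^\sharp=k^\sharp\bN^\sharp$ be the point nearest to $\bR$ in the closed convex cone $\mathcal C:=\{k\bN:k\ge0,\ \bN\in\mathcal K\}$.

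We modify \eqref{A1}--\eqref{A2} as follows. We use $\bv^\flat$ in $\bu$ and $\bL$. We use $U^\flat$ in $\bA_1$, in $\bA_2$ and in the right-hand sides of the equations for $\bv$ and $\omega$, leaving the gradients unchanged. As the right-hand side of the equation for $\bR$ we take
\begin{equation}\label{trunc}
\min\{k^\sharp,\overline k\}\,\big(\bS-\lambda_n(\bN^\sharp-\tfrac23\bI)\big),
\end{equation}
with $\bS$ and $\lambda_n$ evaluated at $(\bN^\sharp,\omega^\flat,\bL)$, and with the value zero if $\bR^\sharp=0$. All these nonlinearities are now bounded and continuous.

Freeze them at a given pair $(\hat\bv,\hat U)$. The resulting linear parabolic problems have a unique solution $(\bv,U)$. It lies in a fixed closed ball $\mathfrak B$ of the spaces listed in Lemma~\ref{approx}. We regard $\mathfrak B$ as a closed convex subset of $L^2(Q)\times L^2(0,T;W^{1,2})$.

By the Aubin--Lions lemma, any sequence in $\mathfrak B$ has a subsequence along which $\bu$ and $\bA_i$ converge boundedly almost everywhere and the right-hand sides converge weakly in $L^2(Q)$. The corresponding solutions converge in $L^2(Q)$ to the solution of the limiting linear problem. Testing the difference of the equations with the difference of the solutions shows that the gradients converge in $L^2(Q)$ as well. Thus the solution map has precompact range. If $\nabla\hat U$ converges strongly too, the limit of the right-hand sides is identified, so the map is continuous. Schauder's theorem gives a solution of the truncated problem.

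\subsubsection{Realizability}
Let $J\bR:=\bR-\frac\theta2(\tr\bR)\bI$. The map $J$ is self-adjoint and invertible, and $\mathcal C=\{J\bR\ge0\}$. The matrix $\bR-\bR^\sharp$ belongs to the polar cone of $\mathcal C$ and is orthogonal to $\bR^\sharp$. Hence
\[
\bR-\bR^\sharp=-\sum_iz_i\,J(\bxi_i\otimes\bxi_i),\qquad z_i>0,\quad|\bxi_i|=1,\quad(J\bR^\sharp)\bxi_i=0,
\]
where the sum is empty if $\bR\in\mathcal C$. If $\bR\notin\mathcal C$ and $\bR^\sharp\ne0$, then $\bN^\sharp\bxi_i=\theta\bxi_i$ and $\lambda_n=\Lambda(\omega^\flat+|\bL|)$. By \eqref{inward}, the scalar product of \eqref{trunc} with $\bR-\bR^\sharp$ is therefore always nonpositive.

We test the equation for $\bR$ with $\bR-\bR^\sharp$, which vanishes on $\Gamma$. This is the derivative of the convex function $\frac12\operatorname{dist}^2(\bR,\mathcal C)$. The convective term vanishes. The diffusion term is nonnegative, because all components of $\bR$ have the same diffusion matrix. Hence $\int_\Omega\operatorname{dist}^2(\bR,\mathcal C)$ does not increase, and $\bR\in\mathcal C$ a.e.\ in $Q$.

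\subsubsection{Minimum and maximum principles}
The right-hand side of the equation for $k$ is now bounded in modulus by $b_3k$. Testing with $(k-ne^{b_3t})_+$ and $(n^{-1}e^{-b_3t}-k)_+$ and using Gronwall's lemma, we obtain $\underline k\le k\le\overline k$.

On the set $\{\omega>ne^{b_1t}\}$ the right-hand side of the equation for $\omega$ is at most $b_1\omega+n|\nabla\omega|$. Testing with $(\omega-ne^{b_1t})_+$ and absorbing the gradient gives $\omega\le\overline\omega$. On the set $\{\omega<n^{-1}e^{-b_2t}\}$ the right-hand side is at least $-b_2\omega^\flat\ge-b_2n^{-1}e^{-b_2t}$. Testing with $(n^{-1}e^{-b_2t}-\omega)_+$ gives $\omega\ge\underline\omega$.

Thus $U\in\cU_n$, and only the truncation of $\bv$ remains. The function $\|\bv(t)\|_2$ is continuous. As long as it is at most $C_E+1$, the pair solves \eqref{A1}--\eqref{A2}, so it is at most $C_E$. Hence $\bv^\flat=\bv$ on $(0,T)$.\qed

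\section{Proof of the main theorem}\label{main}

Let $(\bv^n,U^n)$ be the solutions given by Lemma~\ref{approx}. We omit the index $n$ until we pass to the limit.

\subsection{Uniform estimates}

Put
\begin{gather*}
\cD:=(1+\mu)\big((1+F)(W+|\nabla\bN|^2)+\sigma_3\varphi^aW\big),\\
\cZ:=1+\sup_t\int_\Omega\big(\Theta+|\ln k|+|\ln\omega|\big)+\int_Q(\cD+\omega\Theta).
\end{gather*}
For each $n$ the number $\cZ$ is finite. We show that it is bounded independently of $n$. By \eqref{H4}, \eqref{w2} and the third condition in \eqref{mchoice}, the initial values of $\Theta$, $\ln k$ and $\ln\omega$ are bounded in $L^1(\Omega)$.

Let $H:=H_0+C_0\varphi^a$, where $C_0\ge1$ is so large that $\partial_\omega H(U_\Gamma)\ge0$ in $\overline\Omega$. The function $Z_\Gamma:=DH(U_\Gamma)$ is Lipschitz. Taking $Z=DH(U)-Z_\Gamma$ in \eqref{A2}, we find
\begin{equation}\label{Hid}
\frac d{dt}\int_\Omega\big(H(U)-Z_\Gamma\cdot U\big)=\int_\Omega\mathcal P(H)-(\cS_n+(0,\cX_n),Z_\Gamma)+(\cJ,\nabla Z_\Gamma)-(U,\bu\cdot\nabla Z_\Gamma),
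\end{equation}
where $\mathcal P$ is formed with $\cS_n$ and $\cX'=\cX_n$. By the choice of $C_0$, the term $-((0,\cX_n),Z_\Gamma)$ is nonpositive. Also,
\[
H\ge F+\varphi^a+|\ln k|+|\ln\omega|-2(k+\omega).
\]
Integrating \eqref{Hid} in time and using \eqref{P1} and \eqref{P3}, we get
\[
\cZ\le C\Big(1+\sup_t\|k+\omega\|_1+\int_Q\big[\omega(k+\omega)+(1+F+k+\omega)(|\bL|+|\bu|)+|\cJ|\big]\Big).
\]
By \eqref{energy}, $\bL$ and $\bu$ are bounded in $L^2(Q)$. By \eqref{w1},
\[
\sup_t\|k+\omega\|_1\le C\cZ^s,\qquad\int_Q\omega(k+\omega)\le C\cZ^{\bar s}.
\]
Together with $k\le1+F+\omega$, this yields
\begin{equation}\label{Z1}
\cZ\le C\big(\cZ^{\bar s}+\|F\|_{L^2(Q)}+\|\cJ\|_{L^1(Q)}\big).
\end{equation}

Both remaining terms are controlled through $G$. We claim that
\begin{equation}\label{Gest}
\int_0^T\|G\|_3\,dt\le C\cZ .
\end{equation}
Since $G$ is a product of powers of $k$ and $\omega$, we have $|\nabla\sqrt G|^2\le CGW\le C\cD$. If $\Gamma\ne\emptyset$, then $G\le C$ on $\Gamma$, and \eqref{Gest} follows from the Sobolev--Poincar\'e inequality for $\sqrt G$.

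If $\Gamma=\emptyset$, then \eqref{Hid} holds with $Z_\Gamma=0$ for every smooth $H$. By \eqref{P1}, $\varphi^a$ is bounded in $L^\infty(0,T;L^1)$. So is $\omega$, by \eqref{w2} and \eqref{energy}. Then \eqref{P2} bounds $\ln k$ and $\ln\omega$, and hence $\ln G$, in the same space. These bounds do not involve $\cZ$. At each time, therefore, $G\le C$ on a set of measure at least $|\Omega|/2$, and the Sobolev--Poincar\'e inequality again gives \eqref{Gest}.

From \eqref{w2}, H\"older's inequality and \eqref{Gest},
\begin{equation}\label{Fest}
\int_QF^q\le\sup_t\|\Theta\|_1^{2/3}\int_0^T\|G\|_3\,dt\le C\cZ^{5/3}.
\end{equation}
As $q>2$, it follows that $\|F\|_{L^2(Q)}\le C\cZ^{5/6}$.

Next, $|\nabla\bR|\le Ck(|\nabla\ln k|+|\nabla\bN|)$. Hence \eqref{w3} gives
\[
|\cJ|^2\le C\cD\,(\ell^{-m}G+\ell^3\omega^2).
\]
For every measurable $A\subset Q$ and every $\ell\ge1$ we deduce
\begin{equation}\label{Jest}
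\int_A|\cJ|\le C\cZ^{1/2}\Big(\ell^{-m}\cZ+\ell^3\int_A\omega^2\Big)^{1/2}.
\end{equation}
Thus \eqref{Z1} becomes
\[
\cZ\le C\big(\cZ^{\bar s}+\cZ^{5/6}+\ell^{-m/2}\cZ+\ell^{3/2}\cZ^{(1+\bar s)/2}\big).
\]
We fix $\ell$ so large that the third term is absorbed. The other exponents are below one, and we conclude that
\begin{equation}\label{Zfin}
\cZ\le C .
\end{equation}

We record the consequences. Let $2r:=\min\{q,1+1/s\}$, so that $1<r\le1/s$. By \eqref{w1} we have $\omega^{1+1/s}\le C\omega\Theta$. With \eqref{w1}, \eqref{w2} and \eqref{Fest}, this gives
\begin{equation}\label{Ubd}
\|U\|_{L^\infty(0,T;L^r)}+\|U\|_{L^{2r}(Q)}+\|\cS_n\|_{L^{2r/(r+1)}(Q)}+\|\lambda_n\|_{L^2(Q)}\le C .
\end{equation}
The functions $\ln k$, $\ln\omega$ and $\bN$ are bounded in $L^2(0,T;W^{1,2})$. By \eqref{Jest} and \eqref{Ubd}, the fluxes $\cJ$ are equi-integrable. So are the gradients $\nabla U$, because $\nu|\nabla U|\le|\cJ|$. Finally, since $k=\omega\mu$,
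\begin{equation}\label{Xbd}
0\le\cX_n\le C\sigma_3\,k\,|\nabla\ln k|\,|\nabla\ln\omega|\le C\,\frac\omega\Theta\,\cD .
\end{equation}
In particular, $\cX_n$ is bounded in $L^1(Q)$.

\subsection{Compactness}

By these bounds, $\partial_tU^n$ is bounded in $L^1(0,T;(W_0^{3,2})^*)$. The same holds for $\partial_t\bv^n$ on solenoidal test functions. The Aubin--Lions lemma and \eqref{Ubd} give a subsequence with
\begin{align}
\bv^n&\to\bv&&\text{in }L^2(Q)\text{ and weakly in }L^2(0,T;V),\label{c1}\\
U^n&\to U&&\text{in }L^2(Q)\text{ and a.e.\ in }Q,\label{c2}\\
\lambda_n&\rightharpoonup\lambda&&\text{weakly in }L^2(Q).\label{c3}
\end{align}
Then also $\bu^n=P_n\bv^n\to\bv$ in $L^2(Q)$. Fatou's lemma and \eqref{Zfin} show that $k,\omega>0$ almost everywhere. Hence $U\in\cU$ almost everywhere, all continuous functions of $U^n$ converge almost everywhere, and
\begin{equation}\label{c4}
(\ln k^n,\ln\omega^n,\bN^n)\rightharpoonup(\ln k,\ln\omega,\bN)\qquad\text{weakly in }L^2(0,T;W^{1,2}).
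\end{equation}
Truncating the weights in $\cD$ and using weak lower semicontinuity, we see that \eqref{Zfin} holds for the limit too.

Both $\cJ^n$ and $\nabla U^n$ are linear in the gradients of the functions in \eqref{c4}, with coefficients that converge almost everywhere. Egorov's theorem and equi-integrability give
\begin{equation}\label{c5}
\cJ^n\rightharpoonup\cJ,\qquad\nabla U^n\rightharpoonup\nabla U\qquad\text{weakly in }L^1(Q).
\end{equation}
The bound \eqref{Xbd} is valid for $\cX$ as well. This proves \eqref{T1}--\eqref{T4}.

\subsection{Convergence of the velocity gradients}

Since $\bPi$ and $\beta$ may be nonlinear in $\nabla\bv$, we need pointwise convergence of $\bL_n\bv^n$. On any compact subset of $Q$, for large $n$, \eqref{A1} gives
\[
(\partial_t-\nu\Delta)\curl\bv^n=\curl\big(\bff-\bu^n\cdot\nabla\bv^n-\rho_n*\diver\bR^n\big).
\]
The expression in parentheses is bounded in $L^1$ there. For $\zeta\in C_c^\infty(Q)$ it follows that
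\[
(\partial_t-\nu\Delta)(\zeta\curl\bv^n)=g_0^n+\diver g_1^n,
\]
where $g_0^n$ and $g_1^n$ are bounded in $L^1$ and supported in $\operatorname{supp}\zeta$.

The heat kernel and its spatial gradient belong to $L^1((0,T)\times\mathbb R^3)$. By the Kolmogorov--Riesz criterion, their convolutions with $g_0^n$ and $g_1^n$ are precompact in $L^1(Q)$. Thus $\curl\bv^n$ converges in $L^1_{\rm loc}(Q)$. It is bounded in $L^2(Q)$, so it converges in $L^{3/2}_{\rm loc}(Q)$. We apply the Calder\'on--Zygmund inequality $\|\nabla\bw\|_{3/2}\le C(\|\curl\bw\|_{3/2}+\|\diver\bw\|_{3/2})$ to the compactly supported fields $\bw=\zeta(\bv^n-\bv)$. This gives $\nabla\bv^n\to\nabla\bv$ in $L^{3/2}_{\rm loc}(Q)$. For a further subsequence,
\begin{equation}\label{c6}
\bL_n\bv^n\to\nabla\bv\qquad\text{a.e.\ in }Q,\text{ in }L^1(Q)\text{ and weakly in }L^2(Q).
\end{equation}

\subsection{Convergence of the cross diffusion}

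In this subsection $\sigma_3>0$, so that $(1+\mu)\Theta W\le C\cD$. Put $Q_\tau:=(0,\tau)\times\Omega$.

\begin{Lem}\label{strong}
Let $y$ stand for $k$ or for $\omega$, and let $0<\tau<T$. Suppose that the right-hand sides of the equations for $y^n$ are equi-integrable in $Q_\tau$. Then, for every $K_0>0$ and with $E^n:=\{k^n+\omega^n+\mu^n\le K_0\}$,
\begin{equation}\label{str}
\lim_{n\to\infty}\int_{Q_\tau\cap E^n}(\tau-t)\,(y^n)^2\,|\nabla\ln y^n-\nabla\ln y|^2=0 .
\end{equation}
\end{Lem}

\begin{proof}
We pass to a subsequence along which the upper limit in \eqref{str} is attained. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $K'\ge K\ge K_0+\max(k_\Gamma+\omega_\Gamma+\mu_\Gamma)$, define
\[
\psi(y):=\int_0^y\chi(y'/K)\,dy',\qquad h:=\chi(\mu/K'),\qquad z:=\psi(y)\,h .
\]
Then $y\psi'\le\psi\le\min\{y,2K\}$ and $y^2|\psi''|\le Cy\mathbf 1_{\{y\ge K\}}$. Moreover,
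\[
k^i\omega^j|\partial_k^i\partial_\omega^jh|\le C\mathbf 1_{\{\mu\ge K'\}}\qquad\text{for }i+j\in\{1,2\}.
\]
In this proof $C$ does not depend on $K$ and $K'$.

We multiply the equations for $k^n$ and $\omega^n$ by $\partial_kz$ and $\partial_\omega z$ and add them. For $z^n:=z(k^n,\omega^n)$ this gives, against bounded test functions in $W^{1,2}_\Gamma$,
\begin{equation}\label{zeq}
\partial_tz^n-\diver\bj^n=g^n+d^n,\qquad\bj:=\partial_kz\,\bA_1\nabla k+\partial_\omega z\,\bA_2\nabla\omega .
\end{equation}
Here $g^n$ is the sum of $-\bu^n\cdot\nabla z^n$, of $\psi\,Dh\cdot\cS_n$, and of $\psi'h$ times the right-hand side of the equation for $y^n$. The remainder is
\[
d^n=-\bA_1\nabla k^n\cdot\nabla\partial_kz-\bA_2\nabla\omega^n\cdot\nabla\partial_\omega z+\psi\,\partial_\omega h\,\cX_n .
\]
By \eqref{Xbd} and \eqref{eps},
\begin{equation}\label{dn}
|d^n|\le Cy^n(1+\mu^n)W^n\,\mathbf 1_{\{k^n+\omega^n+\mu^n\ge K\}}\le C\epsilon(K)\cD^n .
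\end{equation}

Both $\bj^n$ and $\nabla z^n$ are linear in $(\nabla\ln k^n,\nabla\ln\omega^n)$. The coefficients converge almost everywhere and are bounded for fixed $K$ and $K'$. Hence $\bj^n\rightharpoonup\bj$ and $\nabla z^n\rightharpoonup\nabla z$ weakly in $L^2(Q)$, while $z^n\to z$ boundedly almost everywhere. The sequence $g^n$ is equi-integrable in $Q_\tau$. This follows from the hypothesis, from the strong convergence of $\bu^n$ in $L^2(Q)$, and from $|\psi\,Dh\cdot\cS_n|\le CK(\omega^n+|\bL_n\bv^n|)$. We may therefore assume that $g^n\rightharpoonup g$ weakly in $L^1(Q_\tau)$.

Let $\Phi(w):=\sqrt{1+w^2}-1$, $w^n:=z^n-y_\Gamma$ and $w:=z-y_\Gamma$. Since $w^n=0$ on $\Gamma$, we may test \eqref{zeq} with $(\tau-t)_+\Phi'(w^n)$:
\begin{equation}\label{zid}
\begin{split}
\int_{Q_\tau}(\tau-t)\Phi''(w^n)\,\bj^n\cdot\nabla w^n&=\tau\int_\Omega\Phi(w^n(0))-\int_{Q_\tau}\Phi(w^n)\\
&\quad+\int_{Q_\tau}(\tau-t)\Phi'(w^n)(g^n+d^n).
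\end{split}
\end{equation}
The contribution of $d^n$ is at most $C\epsilon(K)$ in modulus, by \eqref{dn}. The rest of the right-hand side converges to
\[
I:=\tau\int_\Omega\Phi(z(k_0,\omega_0)-y_\Gamma)-\int_{Q_\tau}\Phi(w)+\int_{Q_\tau}(\tau-t)\Phi'(w)\,g .
\]

By Mazur's lemma, there are finite convex combinations of the pairs $(\nabla w^n,\bj^n)$, with indices tending to infinity, that converge strongly in $L^2(Q)$. Equation \eqref{zeq} is linear in $(z^n,\bj^n,g^n,d^n)$. By the chain rule, \eqref{zid} therefore holds for the corresponding combinations of $(w^n,\bj^n,g^n,d^n)$. For them the left-hand side converges to $\int_{Q_\tau}(\tau-t)\Phi''(w)\bj\cdot\nabla w$, and the right-hand side behaves as before. So this integral also differs from $I$ by at most $C\epsilon(K)$. The terms containing $\nabla y_\Gamma$ converge, and we obtain
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\int_{Q_\tau}(\tau-t)\Phi''(w^n)\,\bj^n\cdot\nabla z^n\le\int_{Q_\tau}(\tau-t)\Phi''(w)\,\bj\cdot\nabla z+C\epsilon(K).
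\end{equation}

Let $\bA$ be the diffusion matrix in the equation for $y$. For each $n$, and for the limit,
\[
\big|\bj\cdot\nabla z-(\psi'h)^2\bA\nabla y\cdot\nabla y\big|\le C\psi^2(1+\mu)W\,\mathbf 1_{\{\mu\ge K'\}}\le CK\epsilon(K')\cD .
\]
Put $\bB:=(\tau-t)\Phi''(w)(y\psi'h)^2\bA$, and define $\bB^n$ in the same way. These matrices are symmetric, nonnegative and bounded, and $\bB^n\to\bB$ almost everywhere. Write $\Xi^n:=\nabla\ln y^n$ and $\Xi:=\nabla\ln y$. From \eqref{c4} and \eqref{limsup},
\begin{align*}
\limsup_{n\to\infty}\int_{Q_\tau}\bB^n(\Xi^n-\Xi)\cdot(\Xi^n-\Xi)&=\limsup_{n\to\infty}\int_{Q_\tau}\big(\bB^n\Xi^n\cdot\Xi^n-\bB\,\Xi\cdot\Xi\big)\\
&\le C\epsilon(K)+CK\epsilon(K').
\end{align*}
On $E^n$ we have $\psi'h=1$ and $|w^n|\le K_0+\max y_\Gamma$. Hence $\bB^n\ge c(K_0)(\tau-t)(y^n)^2\bI$ there, with $c(K_0)>0$ independent of $K$ and $K'$. Letting first $K'\to\infty$ and then $K\to\infty$ proves \eqref{str}.
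\end{proof}

By \eqref{Ubd}, the lemma applies to $y=k$ for every $\tau<T$. Consequently, the functions $\mathbf 1_{E^n}(k^n)^2|\nabla\ln k^n|^2$ are equi-integrable in every $Q_\tau$. Since $\nabla\ln\omega^n$ is bounded in $L^2(Q)$, \eqref{Xbd} shows that $\mathbf 1_{E^n}\cX_n$ is equi-integrable in $Q_\tau$. Outside $E^n$, \eqref{Xbd} gives $\cX_n\le C\epsilon(K_0)\cD^n$. As $K_0$ is arbitrary, $\cX_n$ is equi-integrable in every $Q_\tau$.

The lemma now applies to $y=\omega$ as well. Since $k^n$ and $\omega^n$ have finite positive limits almost everywhere, \eqref{str} implies that $\nabla\ln k^n$ and $\nabla\ln\omega^n$ converge in measure. For a subsequence, $\nabla k^n\to\nabla k$ and $\nabla\omega^n\to\nabla\omega$ almost everywhere. Where $\nabla\omega\ne0$, the truncation in \eqref{lamn} is inactive for large $n$. Where $\nabla\omega=0$, we have $\cX_n\to0=\cX$. Vitali's theorem gives
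\begin{equation}\label{c7}
\cX_n\to\cX\qquad\text{in }L^1(Q_\tau)\text{ for every }\tau<T .
\end{equation}
For $\sigma_3=0$ this is trivially true.

\subsection{The limit $n\to\infty$ in the equations}

By \eqref{c1}, $\bu^n\cdot\nabla\bv^n\rightharpoonup\bv\cdot\nabla\bv$ weakly in $L^1(Q)$. Also, $\bL_n\bw\to\nabla\bw$ in $L^2(Q)$ for each test function. With \eqref{c2}, the limit of \eqref{A1} is \eqref{W1}.

The terms of $\cS_n$ that do not contain $\lambda_n$ converge almost everywhere, by \eqref{c2} and \eqref{c6}. They are bounded in $L^{2r/(r+1)}(Q)$, so they converge in $L^1(Q)$. By \eqref{c2} and \eqref{c3},
\[
\lambda_n(\bR^n-\tfrac23k^n\bI)\rightharpoonup\lambda(\bR-\tfrac23k\bI)\qquad\text{weakly in }L^1(Q).
\]
The products of $U^n$ and $\bu^n$ converge in $L^1(Q)$, and $U_0^n\to U_0$ in $L^1(\Omega)$. Together with \eqref{c5} and \eqref{c7}, this turns \eqref{A2} into \eqref{W2} and \eqref{W3}.

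The inequalities $0\le\lambda_n\le\Lambda(\omega^n+|\bL_n\bv^n|)$ pass to the limit by \eqref{c2} and \eqref{c6}. At almost every point where $N_{\min}>\theta$, \eqref{lamn} gives $\lambda_n=0$ for all large $n$. This proves \eqref{T5}. In particular, $\lambda\equiv0$ if $\Lambda=0$.

Finally, take $\bw=\bv^n$ in \eqref{A1} and integrate in time. The integral of $(\bR^n,\bL_n\bv^n)$ converges by \eqref{c2} and \eqref{c6}, and weak lower semicontinuity gives \eqref{W4}. If $\Gamma=\emptyset$, then \eqref{W2} with $\bZ=\frac12\eta(t)\bI$ and arbitrary $\eta\in C_c^1([0,T))$ shows that
\[
\int_\Omega k(t)=\int_\Omega k_0-\int_0^t\big[(\bR,\nabla\bv)+\beta_*(k,\omega)\big]\qquad\text{for almost all }t .
\]
Adding this to \eqref{W4} gives \eqref{W5}, and Theorem~\ref{TH} is proved.\qed

\end{document}
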